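# Rewiring chains in a finite population

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rewiring chains are exchangeable, consistent Markov chains on graphs, and in an infinite population there are no others. We prove a quantitative converse for a population of $N$ vertices. On a sample of size $n$, every exchangeable, consistent transition law is within $O((n^2+n^{3/2}\log^2N)/\sqrt N)$ of a rewiring law in total variation, uniformly over the current state. For $n\ge N^{0.249}$, we construct chains whose error is at least of order $\min\{1,n^2/\sqrt{N\log N}\}$. The critical sample size is therefore $N^{1/4}$, up to a factor of $(\log N)^{1/4}$.

## 1. Introduction

Data on a changing network usually record a small part of a large population. A statistical model for such data should ignore vertex labels, and it should let us describe the sample without knowing the rest of the network. For Markov models, these requirements are *exchangeability* and *consistency*.

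Crane [6] met both requirements with the *rewiring chains*, which evolve by applying independent exchangeable random maps to the edges. He later proved the converse [7]: every exchangeable, consistent chain on countably infinite graphs is a rewiring chain. The same paper gives a Lévy–Itô representation in continuous time. Crane and Towsner [8] extended these results to other combinatorial structures, and Černý and Klimovsky [3] studied general arrays. All of this work assumes an infinite population. It gives no rate that would tell us how much of a finite population can be modeled by rewiring.

For static models, such rates are known. A sample of size $n$ from an exchangeable population of size $N$ is within $O(n^2/N)$ of an infinitely exchangeable law, both for sequences [9] and for graphs [10]. Christandl and Toner [5] obtained the same order for transition laws whose inputs sit on individuals; see Brandão and Harrow [2] for related information-theoretic bounds. Angel, Kechris and Lyons [1] gave finite bounds for consistent random vertex orderings of graphs. In our problem, both inputs and outputs sit on pairs.

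These precedents suggest that rewiring should be adequate whenever $n=o(\sqrt N)$. We show that this is false and that the correct exponent is $1/4$.

Section 2 fixes notation, and Section 3 states the results and describes the proofs informally. We prove the upper bound in Section 4 and the lower bound in Section 5. Section 6 treats continuous time, and Section 7 records what remains open. Three technical lemmas are proved in Section 8.

## 2. Modeling preliminaries

### 2.1. Exchangeability and consistency

Let $\mathcal G_n$ be the set of graphs on $[n]=\{1,\dots,n\}$, identified with their adjacency matrices. For an injection $\iota:[n]\to[N]$ and $G\in\mathcal G_N$, put $G^\iota=(G_{\iota(i)\iota(j)})_{i,j\le n}$.

A transition probability $P$ on $\mathcal G_N$ is *exchangeable* if $P(G^\iota,X^\iota)=P(G,X)$ for all permutations $\iota$. It is *consistent* if, for each $n\le N$, the law of $X|_{[n]}$ under $P(G,\cdot)$ depends only on $G|_{[n]}$. Writing $P^{(n)}$ for the induced transition probability, the two properties together say that
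$$
X\sim P(G,\cdot)\quad\Longrightarrow\quad X^\iota\sim P^{(n)}(G^\iota,\cdot)\qquad\text{for every injection }\iota:[n]\to[N].\tag{2.1}
$$

### 2.2. Rewiring maps

A *rewiring map* is a symmetric array $w=((w^0_{ij},w^1_{ij}))$ with entries in $\{0,1\}^2$ and diagonal $(0,0)$. It acts on graphs by $w(G)_{ij}=w_{ij}^{G_{ij}}$. An exchangeable probability measure $\omega$ on the space $\mathcal W_\infty$ of rewiring maps indexed by $\mathbb N$ defines
$$
P^{(n)}_\omega(G,X)=\omega\{w:w|_{[n]}(G)=X\}.
$$
These transition probabilities are exchangeable and consistent [6, Theorem 5.1].

For a matrix $A$ indexed by $\mathcal G_n$, let $\|A\|=\max_G\frac12\sum_X|A(G,X)|$. We study
$$
\Delta(n,N)=\sup_P\min_\omega\|P^{(n)}-P^{(n)}_\omega\|,
$$
where $P$ ranges over exchangeable, consistent transition probabilities on $\mathcal G_N$. The minimum exists by compactness, and $\Delta(n,N)$ is nondecreasing in $n$.

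Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

## 3. Main results and informal description

**Theorem 3.1.** *For all $2\le n\le N$,*
$$
\Delta(n,N)\le C\,\frac{n^2+n^{3/2}\log^2N}{\sqrt N}.
$$

**Theorem 3.2.** *For all sufficiently large $N$ and all $N^{0.249}\le n\le N$,*
$$
\Delta(n,N)\ge c\min\Big\{1,\frac{n^2}{\sqrt{N\log N}}\Big\}.
$$

Thus $\Delta(n,N)\to0$ if $n^4/N\to0$, while $\Delta(n,N)$ stays bounded away from zero if $n^4\ge N\log N$. By stepwise coupling, the first $t$ steps of any sampled chain are within $t\Delta(n,N)$ of those of a rewiring chain, from every initial state.

Theorem 3.1 contains the discrete-time characterization of [7]. Indeed, for a chain on infinite graphs we may let $N\to\infty$. The compact sets $\{\omega:P^{(n)}_\omega=P^{(n)}\}$ are then nonempty and decreasing in $n$, so they have a common point.

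For the upper bound, we use half of the population to learn, for each pair of vertices, how to respond to each edge status. Learning a model from successive tests is the idea behind boosting proofs of dense model theorems [12]. We apply it to tests that interpolate between the true and the learned transitions.

For the lower bound, the new status of a pair is a hidden bit that is slightly correlated with the old status. Occasionally a third sampled vertex reveals the hidden bit through its own edges. To pass these checks, a rewiring map must nearly always have $w^0_{ij}=w^1_{ij}$, and then it cannot reproduce the correlation.

## 4. Approximation by discrete-time rewiring chains

Fix an exchangeable, consistent $P$ on $\mathcal G_N$, and put
$$
\kappa=\frac{n+\sqrt n\log^2N}{\sqrt N},\qquad \eta=n\kappa,\qquad m=\Big\lfloor\frac N{4n}\Big\rfloor .
$$
We may assume $\eta\le1$. Then $N\ge n^4$ and $m\ge N/(8n)$.

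For a probability measure $\mu$ on $\mathcal G_n$ and a test $T:\mathcal G_n^2\to[0,1]$, write
$$
\langle A\rangle=\sum_{G,X}\mu(G)T(G,X)A(G,X).
$$
The functions $\mu(G)T(G,X)$ form a compact convex set. By the minimax theorem, it suffices to fix $\mu$ and $T$ and to find $\omega$ with
$$
\langle P^{(n)}\rangle-\langle P^{(n)}_\omega\rangle\le Cn\kappa.\tag{4.1}
$$

### 4.1. Learning a rewiring map

Divide the population into *batches* $B_t=\{t\}\times[n]\times\{\pm1\}$, $1\le t\le m$, and a remainder $U=B_{m+1}$. Then $|U|\ge N/2$. We write $B_{\ge t}$, $B_{>t}$ and $B_{<t}$ for the corresponding unions. The *level* of a pair of vertices is the least $t$ for which it meets $B_t$.

Independently for each $t\le m$, generate the following *variables of level $t$*.

- A graph $G^t\sim\mu$, and an independent $\theta_t\in(0,1)$ with density $1/(\pi\sqrt{\theta(1-\theta)})$.
- Independent uniform *roles* $r_t(v)\in[n]$ for $v\in B_{>t}$. For $v=(t,i,\pm1)$, set $r_t(v)=i$.
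- Conditionally independent coins that declare each pair of level $t$ *live* with probability $\theta_t$, and *dead* otherwise.

Define $\Gamma\in\mathcal G_N$ as follows. For a pair $uv$ of level $t\le m$, put $\Gamma_{uv}=G^t_{r_t(u)r_t(v)}$ if $uv$ is live, and $\Gamma_{uv}=0$ if it is dead. Inside $U$, let the entries of $\Gamma$ be independent fair bits; these are the variables of level $m+1$. Given all of these variables, draw $X\sim P(\Gamma,\cdot)$.

For $t=1,\dots,m$ in turn, we now define three objects.

*Guesses.* For each pair $uv$ in $B_{\ge t}$ and each $a\in\{0,1\}$, use fresh randomness to choose $W^a_t(u,v)=x\in\{0,1\}$ with probability proportional to
$$
\exp\sum_{s<t}\big(\eta\phi^a_s(u,v;x)+\eta^2\phi^a_s(u,v;x)^2\big),\tag{4.2}
$$
where the $\phi_s^a$ are the scores from earlier stages. This is a second-order exponential weights rule; compare [4].

*Hybrid values.* For a pair $uv$ of level $t$, put $H_{uv}=X_{uv}$ if it is live. If it is dead, put $H_{uv}=W^a_t(u,v)$ with $a=G^t_{r_t(u)r_t(v)}$.

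*Scores.* Each $s\in\{\pm1\}^n$ selects a transversal $((t,i,s_i))_{i\le n}$ of $B_t$, on which the hybrid values form a graph $H^s\in\mathcal G_n$. For $i\ne j$, put
$$
g^t_{ij}=2^{-n}\sum_s s_is_j\,T(G^t,H^s).
$$
By Parseval's identity,
$$
\sum_{i<j}(g^t_{ij})^2\le\tfrac14.\tag{4.3}
$$
Suppose that $u,v\in B_{>t}$ have roles $r_t(u)=i\ne j=r_t(v)$. Recompute $g^t_{ij}$ with $u,v$ in place of $(t,i,+1),(t,j,+1)$, using the value $x$ on the pair $uv$. Call the result $g^t_{ij}(u,v;x)$, and set
$$
\phi^a_t(u,v;x)=\sqrt{\theta_t(1-\theta_t)}\;g^t_{ij}(u,v;x)\,\mathbf 1\{G^t_{ij}=a\}.
$$
If the two roles coincide, set $\phi_t^a(u,v;x)=0$. In either case $|\phi^a_t|\le1/4$.

**Lemma 4.1.** *Condition on the variables of levels at least $t$. For distinct $v_1,\dots,v_k\in B_{\ge t}$, the law of the array $(X_{v_iv_j},W^0_t(v_i,v_j),W^1_t(v_i,v_j))_{i<j}$ depends only on $t$ and $(\Gamma_{v_iv_j})_{i<j}$.*

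*Proof.* Let $S=B_{<t}\cup\{v_1,\dots,v_k\}$. By induction on $t$, the array is a fixed function of $X|_S$, the variables of levels below $t$ attached to $S$, and the randomness used for guesses in $S$. The last two collections are independent of the conditioning, and their law does not depend on the choice of $v_1,\dots,v_k$. Together with $(\Gamma_{v_iv_j})$ they determine $\Gamma|_S$. By (2.1), they therefore determine the conditional law of $X|_S$. ∎

### 4.2. Interpolation

By Lemma 4.1,
$$
V_t(G,\theta)=E\big[T(G^t,H^s)\mid G^t=G,\ \theta_t=\theta\big]
$$
is a polynomial in $\theta$ that does not depend on $s$. At $\theta=1$ all pairs are live, so $EV_t(G^t,1)=\langle P^{(n)}\rangle$.

At $\theta=0$, the graph $H^s$ is the rewiring of $G^t$ by the guesses on $n$ vertices that span no edge of $\Gamma$. By Lemma 4.1, these guesses are independent of $G^t$. They have the law of a sample without replacement from $W_t|_U$, conditioned on $\Gamma|_U$ being empty.

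Let $\omega_t$ be the law of an infinite sample with replacement from this array, with entry $(0,0)$ for repeated vertices. It is exchangeable. A repetition among the first $n$ draws has probability at most $n^2/N$, so
$$
\big|EV_t(G^t,0)-\langle P^{(n)}_{\omega_t}\rangle\big|\le n^2/N.\tag{4.4}
$$

Fix distinct $u,v\in U$ and drop them from the notation for scores and guesses. Write $\mathbb P_a$ and $E_a$ for probability and expectation given $\Gamma_{uv}=a$.

**Lemma 4.2.** *For every $t\le m$,*
$$
\sum_{a=0}^1\big(E_a\phi^a_t(X_{uv})-E_0\phi^a_t(W^a_t)\big)=\frac{EV_t(G^t,1)-EV_t(G^t,0)}{2\pi n^2},\tag{4.5}
$$
$$
\sum_{a=0}^1\big(E_a\phi^a_t(X_{uv})^2+E_0\phi^a_t(W^a_t)^2\big)\le\frac1{2n^2}.\tag{4.6}
$$

*Proof.* Condition on $G^t$ and $\theta_t=\theta$. Fix $i\ne j$, put $a=G^t_{ij}$, and let $e=\{(t,i,+1),(t,j,+1)\}$. Given that $u,v$ have roles $i,j$, Lemma 4.1 yields two identities in law:

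- under $\mathbb P_a$, the variable $g^t_{ij}(u,v;X_{uv})$ is distributed as $g^t_{ij}$ given that $e$ is live;
- under $\mathbb P_0$, the variable $g^t_{ij}(u,v;W^a_t)$ is distributed as $g^t_{ij}$ given that $e$ is dead.

For a transversal containing $e$, let $D_{ij}$ be the mean of $T(G^t,H^s)$ given that $e$ is live, minus its mean given that $e$ is dead. Differentiating the product law of the coins gives $\partial_\theta V_t=\sum_{i<j}D_{ij}$.

One quarter of the transversals contain $e$, and they have $s_is_j=1$. By Lemma 4.1, the coin of $e$ does not affect the law of $H^s$ for any other transversal. Hence
$$
E[g^t_{ij}\mid e\text{ live}]-E[g^t_{ij}\mid e\text{ dead}]=D_{ij}/4.
$$
Averaging over the roles, the left side of (4.5) equals $(2n^2)^{-1}E[\sqrt{\theta_t(1-\theta_t)}\,\partial_\theta V_t(G^t,\theta_t)]$. Integrating against the density of $\theta_t$ proves (4.5).

For (4.6), combine (4.3) with
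$$
\theta(1-\theta)\big(E[(g^t_{ij})^2\mid e\text{ live}]+E[(g^t_{ij})^2\mid e\text{ dead}]\big)\le E(g^t_{ij})^2 .\qquad∎
$$

### 4.3. Proof of Theorem 3.1

Fix $a\in\{0,1\}$ and put
$$
\psi(x)=\frac1m\sum_{t\le m}\phi^a_t(x),\qquad q(x)=\frac1m\sum_{t\le m}\phi^a_t(x)^2.
$$
Let $x^*$ be the least maximizer of $\psi$, and put $F=\psi(x^*)$ and $\bar q=E_0q(x^*)$.

Consistency allows $\Gamma_{uv}$ to influence the other edges at $u$ and $v$. The next lemma, proved in Section 8.1, bounds the effect of this influence.

**Lemma 4.3.** $E_a\psi(X_{uv})-E_0F\le C\kappa\,(n^{-1}+\sqrt{\bar q}\,)$.

For $|z|\le1/4$ we have $e^{z+z^2}\le1+z+3z^2$. So at step $t$, the logarithm of the total weight in (4.2) increases by at most the mean of $\eta\phi^a_t(W^a_t)+3\eta^2\phi^a_t(W^a_t)^2$ over the guess. This logarithm starts at $\log2$ and ends at or above $m(\eta F+\eta^2q(x^*))$. Taking expectations and using (4.6),
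$$
\frac1m\sum_tE_0\phi^a_t(W^a_t)\ge E_0F+\eta\bar q-\frac{3\eta}{n^2}-\frac1{\eta m}.
$$
Since $\eta=n\kappa$ and $1/m\le8\kappa^2$, Lemma 4.3 gives
$$
\frac1m\sum_t\big(E_a\phi^a_t(X_{uv})-E_0\phi^a_t(W^a_t)\big)\le \frac{C\kappa}n+C\kappa\sqrt{\bar q}-n\kappa\bar q\le\frac{C\kappa}n .
$$
Sum over $a$ and apply (4.5). Some $t$ then satisfies $EV_t(G^t,1)-EV_t(G^t,0)\le Cn\kappa$. By (4.4), the measure $\omega_t$ satisfies (4.1). ∎

## 5. A consistent chain far from every rewiring chain

Throughout this section $N$ is large. By monotonicity in $n$, we may assume that $n=4h$ for an integer $h$ and that $\frac12N^{0.249}\le n\le(N\log N)^{1/4}$. Put
$$
L=\log N,\qquad M=\Big\lfloor\frac{n^2}{C_0L}\Big\rfloor,\qquad k=\Big\lfloor\frac N{12M}\Big\rfloor,\qquad b=\lceil9\log_2N\rceil,
$$
where $C_0\ge1$ is a large absolute constant. Divide $[N]$ into:

- $M$ *left classes* and $M$ *right classes*, each of size $k$;
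- $\lfloor N/12\rfloor$ *checkers*;
- $b$ numbered groups of *anchors*, each of size $\lfloor N/(12b)\rfloor$;
- the remaining vertices, called *pointers*, of which there are at least $2N/3$.

A *block* is a pair $(I,J)$ consisting of a left class and a right class.

### 5.1. Two lemmas

The first lemma provides short random labels that make every input matrix have small operator norm, while preserving exact consistency. Each vertex $u$ receives a label $\ell_u\in[N^7]\cup\{\bot\}$, and is called *active* if $\ell_u\ne\bot$.

**Lemma 5.1.** *There are an absolute constant $C_1\ge5$, vectors $\mathbf c_u(l)\in\{\pm1\}^N$ for $u\in[N]$ and $l\in[N^7]$, and laws $\nu_G$ for the labels, indexed by $G\in\mathcal G_N$, with the following properties. For active $u,v$, write $p_{uv}=\mathbf c_u(\ell_u)_v\,\mathbf c_v(\ell_v)_u$.*

1. *For every $S\subseteq[N]$, the law of $(\ell_u)_{u\in S}$ depends only on $G|_S$.*
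2. *Almost surely, for every block $(I,J)$, the matrix $\Sigma_{IJ}=((2G_{uv}-1)p_{uv})$, indexed by active $u\in I$ and $v\in J$, has operator norm at most $C_1\sqrt k$.*
3. *The law $\nu_G$ is within $3/N$ in total variation of a product law under which each vertex is active with probability $1/2$.*

Next, give each checker $z$ a bijection $\sigma_z$ from the left classes to the right classes. We say that $z$ *covers* the blocks $(I,\sigma_z(I))$.

**Lemma 5.2.** *If $C_0$ is large enough, the bijections can be chosen so that the following holds with an absolute constant $c_0>0$. Let $\zeta$ be any measure on the checkers with atoms at most $n^{-2}$ and total mass at least $1/80$. Then there is a set $\mathcal U$ of at most $n^2L$ blocks such that every set $\mathcal D$ of at most $n$ blocks outside $\mathcal U$ satisfies*
$$
\zeta\{z:z\text{ covers a block of }\mathcal D\}\ge c_0|\mathcal D|/M.\tag{5.1}
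$$

The proofs are in Sections 8.2 and 8.3.

### 5.2. The transition law

Given $G$, draw labels from $\nu_G$. Independently for each block $(I,J)$, draw a centered Gaussian vector, indexed by the active vertices of $I\cup J$, with covariance
$$
\mathrm{Id}+\frac1{C_1\sqrt k}\begin{pmatrix}0&\Sigma_{IJ}\\ \Sigma_{IJ}^{\mathsf T}&0\end{pmatrix}.
$$
This matrix is positive semidefinite by Lemma 5.1(2). Gaussian vectors with covariance built from the graph are also used in [1]. Let $g_u^J$ for $u\in I$, and $g_v^I$ for $v\in J$, be the signs of the coordinates.

The *tag* of a left vertex, right vertex or checker $u$ is $(u,\ell_u)$. Encode the possible tags by distinct binary words of length $b$ that begin with $10$.

For output graphs, we write $+1$ for an edge and $-1$ for a non-edge. Define the output $x$ as follows.

- For active left $u\in I$, active right $v\in J$ and checkers $z$,
$$
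x_{uv}=p_{uv}\,g_u^Jg_v^I,\qquad x_{uz}=g_u^{\sigma_z(I)},\qquad x_{vz}=g_v^{\sigma_z^{-1}(J)}.
$$
- An anchor of group $i$ is adjacent to a tagged vertex if the $i$th bit of that vertex's word is $1$.
- Anchors of groups $i$ and $j$ are adjacent if $i+j>b$.
- Every pointer is adjacent to every anchor.

There are no other edges.

For any $S\subseteq[N]$, the graph $x|_S$ is determined by the labels and signs in $S$. The covariances of the corresponding Gaussian coordinates depend only on $G|_S$ and the labels in $S$. By Lemma 5.1(1), the law of $x|_S$ depends only on $G|_S$. Conjugating this kernel by a uniform random permutation gives an exchangeable, consistent $P$. Under $P^{(n)}$, the *positions* $1,\dots,n$ are occupied by a uniform sample of distinct vertices.

By the arcsine formula for Gaussian signs, the conditional mean of $x_{uv}$ given the labels is $(2G_{uv}-1)\delta$, where
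$$
\delta=\frac2\pi\arcsin\frac1{C_1\sqrt k},\qquad \frac{cn^2}{\sqrt{NL}}\le n\delta\le1.\tag{5.2}
$$

### 5.3. What a sample reveals

Split $[n]$ into consecutive intervals $K_0,K_1,K_2,K_3$ of length $h$. We use only two inputs: the empty graph $G^0$, and the graph $G^1$ whose edges are all pairs between $K_1$ and $K_2$.

We decode an arbitrary graph $x$ as follows. Look for a neighborhood shared by more than half of the vertices of $x|_{K_0}$. If there is one, group its members by their degree within it, in increasing order. If there are exactly $b$ groups, select the first position in each. The adjacencies of a position outside $K_0$ to these $b$ positions spell a word, and we assign the position the tag with that word. If any step fails, we assign no tag.

Under $P^{(n)}$, this procedure is correct whenever $K_0$ contains a majority of pointers and at least two anchors from each group. Indeed, the pointers then identify the anchors, and the degrees among anchors increase strictly with the group number. Anchors and pointers spell nondecreasing words, so they receive no tag. By Chernoff's bound, decoding fails with probability $O(1/n)$.

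A *row* is a position in $K_1$ with an active left tag whose class has not appeared at an earlier such position. *Columns* in $K_2$ are defined likewise, using active right tags. Distinct row–column pairs thus belong to distinct blocks.

Let $S(x)$ be the sum of $x_{ij}$ over rows $i$ and columns $j$, and let $\chi(x)$ be $S(x)/n$ truncated to $[-1,1]$. Call $x$ *regular* if the following hold.

**(R1)** At most $n^{0.02}$ pairs in $K_1$ have active left tags of the same class, and likewise for active right tags in $K_2$.

**(R2)** At least $h/20$ positions in $K_3$ have checker tags, and all checker tags in $K_3$ name distinct checkers.

**(R3)** If row $i$ names $u\in I$, column $j$ names $v\in J$, and $l\in K_3$ names a checker covering $(I,J)$, then $x_{ij}=p_{uv}x_{il}x_{jl}$.

**(R4)** In the matrix of rows and columns, every row sum and column sum is at most $L\sqrt n$ in absolute value. The sum over every $r\times s$ submatrix is at most $L\sqrt{rs(r+s)}$ in absolute value.

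**Lemma 5.3.** *Let $X^a\sim P^{(n)}(G^a,\cdot)$ for $a=0,1$. Each $X^a$ is regular with probability $1-O(Ln^{-0.02})$, and*
$$
E\chi(X^1)-E\chi(X^0)\ge cn\delta-O(1/n).
$$

*Proof.* The expected number of sampled pairs in a common class is $O(n^2/M)=O(L)$, so Markov's inequality handles (R1). Chernoff's bound handles (R2). Condition (R3) holds whenever decoding is correct.

Given a correctly decoded sample and its labels, the row–column entries are independent signs with mean $(2a-1)\delta$. Since $n\delta\le1$, Hoeffding's inequality and a union bound give (R4) with probability $1-O(1/n)$.

Now consider $d\le h^2$ independent signs with common mean $y\in[-\delta,\delta]$. Let $S'$ be the sum of $d-1$ of them. The derivative in $y$ of the expected truncated, normalized sum is at least
$$
\frac dn\,\mathbb P(|S'|\le n-1)\ge\frac d{2n},
$$
because $ES'^2\le d+d^2\delta^2\le n^2/8$. At $y=0$ the expectation vanishes. By Lemma 5.1(3) and (R1), the number of row–column pairs is at least $cn^2$ with probability at least $1/2$, under either input. The last assertion follows. ∎

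### 5.4. Proof of Theorem 3.2

Fix an exchangeable $\omega$, and put $\varepsilon=\|P^{(n)}-P^{(n)}_\omega\|$ and $\varepsilon'=2\varepsilon+n^{-0.01}$. Extend $G^0,G^1$ to $\mathbb N$ by isolated vertices, draw $W\sim\omega$, and set $x^a=W(G^a)$. Let $\mathcal E$ be the event that both $x^a|_{[n]}$ are regular. Lemma 5.3 gives $\mathbb P(\mathcal E^c)\le\varepsilon'$.

The graphs $x^0$ and $x^1$ agree except between $K_1$ and $K_2$, so they assign the same tag to every position $i>h$. These tags form an infinite exchangeable sequence, with "no tag" as a possible value. By de Finetti's theorem, they are i.i.d. given their limiting empirical law $\zeta$. Permutations of the positions $i>3h$ fix $W|_{[3h]}$. Hence the tags in $K_3$ are still i.i.d. with law $\zeta$ given both $\zeta$ and $W|_{[3h]}$.

Let $\alpha(I)$ and $\beta(J)$ be the $\zeta$-masses of the active tags in the left class $I$ and the right class $J$. Call $\zeta$ *good* if

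- the checkers of mass at most $n^{-2}$ have total mass at least $1/80$, and
- $\sum_I\alpha(I)^2$ and $\sum_J\beta(J)^2$ are at most $100n^{-1.98}$.

*Step 1: $\zeta$ is usually good.* We show that $\mathbb P(\mathcal E^c\mid\zeta)\ge c$ whenever $\zeta$ is not good. There are three cases.

If all checkers together have mass at most $1/40$, then (R2) fails with probability at least $1/2$, by Markov's inequality.

Suppose that the checkers of mass above $n^{-2}$ have total mass at least $1/80$. Using auxiliary randomness, cut from these atoms at least $n^2/160$ disjoint pieces of mass exactly $n^{-2}$. The number of pairs in $K_3$ that fall in a common piece has mean at least $c$ and second moment at most $C$. So it is positive, and (R2) fails, with probability at least $c$.

Finally, suppose that $\sum\alpha(I)^2>100n^{-1.98}$. The number $Y$ of left pairs counted in (R1) has conditional mean $EY\ge2n^{0.02}$, and
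$$
\operatorname{Var}Y\le EY+h^3\sum_I\alpha(I)^3\le EY+C(EY)^{3/2}.
$$
By Chebyshev's inequality, (R1) fails with probability at least $1/2$. The same applies to $\beta$.

It follows that
$$
\mathbb P(\zeta\text{ is not good})\le C\varepsilon'.\tag{5.3}
$$

*Step 2: the two outputs rarely disagree.* For good $\zeta$, apply Lemma 5.2 to its checkers of mass at most $n^{-2}$, obtaining $\mathcal U=\mathcal U(\zeta)$. Let $\mathcal D$ be the set of blocks outside $\mathcal U$ that contain a row–column pair at which $x^0\ne x^1$. This set is determined by $\zeta$ and $W|_{[3h]}$.

If a checker named in $K_3$ covers a block of $\mathcal D$, then (R3) fails for $x^0$ or for $x^1$. Since $M\le n^2$, inequality (5.1) gives
$$
\mathbb P(\mathcal E^c\mid\zeta,W|_{[3h]})\ge1-e^{-hc_0\min\{|\mathcal D|,n\}/M}\ge c\min\{|\mathcal D|/n,1\}.
$$
Therefore
$$
E\big[\min\{|\mathcal D|/n,1\};\ \zeta\text{ good}\big]\le C\varepsilon'.\tag{5.4}
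$$

*Step 3: the exceptional blocks contribute little.* Condition on a good $\zeta$. Call a row of class $I$ *heavy* if $\alpha(I)>n^{-1.44}$, *light* if $\alpha(I)\le n^{-1.62}$, and *medium* otherwise. Classify columns in the same way.

The classes with $\alpha(I)>y$ have total mass at most $100n^{-1.98}/y$. Hence the numbers $r_1,s_1$ of heavy rows and columns have means $O(n^{0.46})$. The numbers $r_2,s_2$ of medium rows and columns have means $O(n^{0.64})$. The row counts are independent of the column counts.

On $\mathcal E$, we split each sum $S(x^a)$ into three parts.

- By (R4), pairs with a heavy row or column contribute at most $(r_1+s_1)L\sqrt n+r_1s_1$ in absolute value. This bound has mean $O(Ln^{0.96})$.
- By (R4), medium–medium pairs contribute at most $L(r_2\sqrt{s_2}+s_2\sqrt{r_2})$ in absolute value. This bound also has mean $O(Ln^{0.96})$.
- Every remaining pair has $\alpha(I)\beta(J)\le n^{-3.06}$. The expected number of such pairs in blocks of $\mathcal U$ is at most $n^2|\mathcal U|n^{-3.06}\le Ln^{0.94}$. Those outside $\mathcal U$ contribute at most $2|\mathcal D|$ to $|S(x^1)-S(x^0)|$.

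Combining these estimates with (5.3) and (5.4),
$$
E\chi(x^1)-E\chi(x^0)\le C\varepsilon'+CLn^{-0.04}\le C\varepsilon'.
$$
The left side is within $4\varepsilon$ of $E\chi(X^1)-E\chi(X^0)$. So Lemma 5.3 yields $n\delta\le C\varepsilon+Cn^{-0.01}$.

Since $0.249\cdot2.01>1/2$, the bound (5.2) gives $n^{-0.01}=o(n\delta)$. Hence $\varepsilon\ge cn^2/\sqrt{N\log N}$. ∎

## 6. Continuous-time processes

Let $Q$ be a generator on $\mathcal G_N$ such that every $e^{sQ}$ is exchangeable and consistent. Write $Q^{(n)}$ for the generator of the sampled process, and $\Lambda=\max_G|Q^{(n)}(G,G)|$ for its largest jump rate. Following [6], a finite exchangeable measure $\omega$ on $\mathcal W_\infty$ with no atom at the identity defines a generator $Q^{(n)}_\omega$, whose off-diagonal entries are $\omega\{w:w|_{[n]}(G)=X\}$.

**Corollary 6.1.** *Let $\varepsilon$ be the upper bound in Theorem 3.1. Some such $\omega$ satisfies*
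$$
\|Q^{(n)}-Q^{(n)}_\omega\|\le2\Lambda\sqrt\varepsilon .
$$
*In particular, the error relative to $\Lambda$ tends to zero when $n=o(N^{1/4})$.*

*Proof.* We may assume $\Lambda>0$. Put $s=\sqrt\varepsilon/\Lambda$. Theorem 3.1 provides $\omega_0$ with $\|e^{sQ^{(n)}}-P^{(n)}_{\omega_0}\|\le\varepsilon$. Let $\omega$ be $\omega_0/s$ with its atom at the identity removed, so that $Q^{(n)}_\omega=(P^{(n)}_{\omega_0}-\mathrm{Id})/s$. Taylor's formula with integral remainder gives $\|e^{sQ^{(n)}}-\mathrm{Id}-sQ^{(n)}\|\le s^2\Lambda^2$. The total error is at most $\varepsilon/s+s\Lambda^2=2\Lambda\sqrt\varepsilon$. ∎

## 7. Concluding remarks

For a single exchangeable graph, the infinite-population idealization is harmless whenever $n=o(\sqrt N)$. For exchangeable, consistent dynamics, the corresponding exponent is $1/4$.

For $N^{0.249}\le n\le N^{1/4}$, our upper and lower bounds differ by a factor of order $\sqrt{\log N}$, and we have not closed this gap. The logarithm comes from Lemma 5.2, which needs every set of about $n^2$ checkers to cover nearly all blocks. We do not claim that Theorem 3.1 gives the best rate for smaller samples, or that Corollary 6.1 is optimal.

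## 8. Technical proofs

### 8.1. Proof of Lemma 4.3

The case $a=0$ is immediate from $\psi\le F$, so let $a=1$. We estimate $F$ from a random selection of batches, as in the margin argument of [11], and chain over the number of batches selected. Let $t_1,t_2,\dots$ be independent uniform elements of $[m]$, independent of everything else. Put $\gamma=n/N$.

*Information.* Let $\mathcal Z$ be generated by $(t_l)$, all $(G^t,\theta_t)$, and the hybrid values inside the batches $B_1,\dots,B_m$. By (2.1), it is independent of $\Gamma|_U$.

For $w\in U$, let $y_w^t$ record $r_t(w)$ and the hybrid values on the $2n$ pairs joining $w$ to $B_t$. It takes at most $n4^n\le e^{2n}$ values. The score $\phi^1_t(u,v;\cdot)$ is determined by $\mathcal Z$, $y_u^t$ and $y_v^t$.

Put $Y_w=(y_w^{t_l})_{l\le j}$. The entries of $\Gamma|_U$ are independent, and the vertices of $U$ play symmetric roles. Hence the conditional mutual informations satisfy
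$$
\binom{|U|}2\,\mathrm I(\Gamma_{uv};Y_u,Y_v\mid\mathcal Z)\le\mathrm I(\Gamma|_U;(Y_w)_{w\in U}\mid\mathcal Z)\le2nj|U|.
$$
Take $j_i=2^in$ for $0\le i\le i^*$, where $N\le j_{i^*}<2N$. Let $\mathcal F_i$ be generated by $\mathcal Z,Y_u,Y_v$ with $j=j_i$, and let $\rho_i=E[2\Gamma_{uv}-1\mid\mathcal F_i]$. Pinsker's inequality gives
$$
E\rho_i^2\le Cj_i\gamma.\tag{8.1}
$$
On $\mathcal F_i$, the measures $\mathbb P_1$ and $\mathbb P_0$ have densities $1+\rho_i$ and $1-\rho_i$ with respect to $\mathbb P$.

*Estimation.* For $x\in\{0,1\}$ and $j\ge2$, write $\xi_l=\phi^1_{t_l}(x)$ and define
$$
\hat\psi_j(x)=\frac1j\max_{r=0,1,\dots}\Big\{\sum_{l\le j}\xi_l-2^{-r}\sum_{l\le j}\xi_l^2-r2^{r+1}\Big\}.
$$
Let $E'$ denote expectation over $(t_l)$ alone. We claim that
$$
E'(\hat\psi_j(x)-\psi(x))_+^2\le\frac5{j^2},\qquad E'(\psi(x)-\hat\psi_j(x))_+^2\le\frac{Cq(x)\log^2j}j.\tag{8.2}
$$

For the first bound, put $\Xi_r=2^{-r}\sum_l(\xi_l-\psi(x))-4^{-r}\sum_l\xi_l^2$. Since $e^{y-y^2}\le1+y$ for $|y|\le1/2$, we have $E'e^{\Xi_r}\le1$. Consequently $E'(\Xi_r-2r)_+^2\le2e^{-2r}$. Now use
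$$
\hat\psi_j(x)-\psi(x)=\max_r2^r(\Xi_r-2r)/j
$$
and sum over $r$.

For the second bound, put $y=\sum_l\xi_l^2\le j$. Choose $r=\lfloor\log_4y\rfloor$ if $y\ge1$, and $r=0$ otherwise. The two subtracted terms then total at most $C\sqrt y\log j$. The bound follows because $E'y=jq(x)$ and the sample mean has variance at most $q(x)/j$.

Set $F_{-1}=0$, and $F_i=\max_x\hat\psi_{j_i}(x)$ for $i\ge0$. Put
$$
e_{-1}=\epsilon=n^{-1}+\sqrt{\bar q},\qquad e_i=C\Big(\frac1{j_i}+\frac{\epsilon\log N}{\sqrt{j_i}}\Big)\quad(i\ge0).
$$
By (4.6), $E_1q(X_{uv})\le n^{-2}$. Using (8.2), or $\psi^2\le q$ when $i=-1$, we obtain
$$
\|(\psi(X_{uv})-F_i)_+\|_{L^2(\mathbb P_1)}\le e_i,\qquad\|F_i-F\|_{L^2(\mathbb P_0)}\le e_i\qquad(-1\le i\le i^*).\tag{8.3}
$$

*Chaining.* Let $\tau$ be the first $i\in\{0,\dots,i^*\}$ with $\rho_i>1/2$, or $i^*+1$ if there is none. Then $F_{\tau-1}=\sum_{i=0}^{i^*}Z_i$, where
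$$
Z_i=(F_i-F_{i-1})\mathbf 1\{\tau>i\}
$$
is $\mathcal F_i$-measurable. On $\{\tau>i\}$ we have $1-\rho_i\ge1/2$, so $EZ_i^2\le2E_0Z_i^2$. By (8.1) and (8.3),
$$
E_1Z_i-E_0Z_i=2E[\rho_iZ_i]\le C\sqrt{j_i\gamma}\,(e_i+e_{i-1}).
$$
Also, for $i\le i^*$, (8.1) shows that $\{\tau=i\}$ has probability at most $Cj_i\gamma$ under both $\mathbb P_0$ and $\mathbb P_1$. The Cauchy–Schwarz inequality and (8.3) give
$$
E_1[\psi(X_{uv})-F_{\tau-1}]+E_0[F_{\tau-1}-F]\le C\sum_{i=0}^{i^*}\sqrt{j_i\gamma}\,e_{i-1}+2e_{i^*}.
$$
Add these estimates, noting that $j_{i^*}\gamma\ge1$ and $i^*\le C\log N$:
$$
E_1\psi(X_{uv})-E_0F\le C\big(\epsilon\sqrt{n\gamma}+\sqrt{\gamma/n}+\epsilon\sqrt\gamma\log^2N\big)\le C\epsilon\kappa.\qquad∎
$$

### 8.2. Proof of Lemma 5.1

We define $\nu_G$ through a product of signed measures, which makes consistency automatic, and then prove positivity. Signed local models are familiar from the study of non-signalling correlations [14].

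Let $A=N^7$, and let $\lambda$ be uniform on $\{\pm1\}^N$. For $\mathbf p\in(\{\pm1\}^N\cup\{*\})^N$ and a block $(I,J)$, consider the matrix with entries $(2G_{uv}-1)(\mathbf p_u)_v(\mathbf p_v)_u$, indexed by those $u\in I$ and $v\in J$ whose value is not $*$. Let $f(G,\mathbf p)$ indicate that all these matrices have norm at most $C_1\sqrt k$. Replacing a vector by $*$ cannot decrease $f$.

For a suitable $C_1\ge5$, a matrix of independent fair signs with at most $k$ rows and $k$ columns has norm at most $C_1\sqrt k$ with probability at least $1-2e^{-k}$ [13, Theorem 4.4.5]. Put $\mathfrak m=\frac12(\delta_*+\lambda)$. Then
$$
Z=\int f(G,\mathbf p)\,\mathfrak m^{\otimes N}(d\mathbf p)\ge1-2M^2e^{-k}\ge1-1/N,
$$
and $Z$ does not depend on $G$.

Given vectors $\mathbf c_u(l)$, let $\lambda_u$ be the empirical measure of $\mathbf c_u(1),\dots,\mathbf c_u(A)$. Define
$$
\mathfrak m_u^l=\frac{\delta_{\mathbf c_u(l)}}{2A},\qquad\mathfrak m_u^\bot=\frac{\delta_*+\lambda-\lambda_u}2,\qquad\nu_G(\ell)=\frac1Z\int f(G,\mathbf p)\prod_u\mathfrak m_u^{\ell_u}(d\mathbf p_u).
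$$
Summing over the label of $u$ replaces its factor by $\mathfrak m$. Hence $\nu_G$ has total mass one. A change of $G_{uv}$ is undone by flipping coordinate $v$ of $\mathbf p_u$, and this flip preserves $\mathfrak m$. So the marginal on $S$ does not depend on any pair with an endpoint outside $S$. This is property (1).

Let $\mathcal A$ be the set of active vertices, and expand the factors of the inactive ones:
$$
\nu_G(\ell)=\frac{2^{-N}A^{-|\mathcal A|}}Z\sum_{R\subseteq[N]\setminus\mathcal A}D_R,\qquad D_R=\int f(G,\mathbf p)\prod_{u\in R}(\lambda-\lambda_u)(d\mathbf p_u).\tag{8.4}
$$
Here $\mathbf p_u=\mathbf c_u(\ell_u)$ on $\mathcal A$, and $\mathbf p_u=*$ outside $\mathcal A\cup R$.

Choose all the vectors $\mathbf c_u(l)$ independently from $\lambda$. For the moment, fix $G$, $\mathcal A$, $R$ and arbitrary deterministic vectors $(\mathbf p_u)_{u\in\mathcal A}$. For centered i.i.d. variables $\xi_l$ and $r\ge2$, symmetrization and Khintchine's inequality give
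$$
\Big\|A^{-1}\sum_{l\le A}\xi_l\Big\|_r\le C\sqrt{r/A}\,\|\xi_1\|_r .
$$
Apply this to one vertex of $R$ at a time, conditionally on the lists of the others. Since $|f|\le1$, induction on $|R|$ gives $\|D_R\|_r\le(C\sqrt{r/A})^{|R|}$.

Take $r=2N^2$. By Markov's inequality,
$$
|D_R|\le2(CN^{-5/2})^{|R|}\tag{8.5}
$$
except with probability at most $2^{-2N^2}$. There are at most $2^{N^2/2}3^N2^{N^2}<2^{2N^2}$ choices of the fixed data. Thus some choice of the lists satisfies (8.5) for all of them. For these lists, $\sum_{R\ne\emptyset}|D_R|\le1/N$ in (8.4).

If $D_\emptyset=0$, then every $D_R$ vanishes, by the monotonicity of $f$. Otherwise $D_\emptyset=1$, and the sum in (8.4) lies between $1-1/N$ and $1+1/N$. So $\nu_G$ is a probability measure with property (2). Finally,
$$
\nu_G(\ell)\le\frac{1+1/N}{1-1/N}\,2^{-N}A^{-|\mathcal A|},
$$
which gives property (3). ∎

### 8.3. Proof of Lemma 5.2

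By a *family* we mean a collection of disjoint nonempty sets of blocks, each of size at most $n$, with total size $d\in[ML^2,2ML^2]$. There are at most $\exp(CML^3)$ families. Given a family, let $Y_z$ be the number of its sets in which $z$ covers a block.

Choose the $\sigma_z$ independently and uniformly. We claim that
$$
\mathbb P(Y_z<L^2/200)\le2e^{-cL^2}.\tag{8.6}
$$
Generate $\sigma_z$ by repeatedly choosing a uniform *free* block, meaning one whose two classes are still unused. Consider the first $\lfloor M/20\rfloor$ choices.

Each choice makes at most $2M$ blocks of the family unavailable, with conditional mean at most $3d/M$. By Chernoff's bound for adapted sums, at most $d/2$ of them become unavailable in total, except with probability $e^{-cL^2}$.

As long as at most $d/2$ are unavailable and fewer than $L^2$ sets have been hit, at least $d/2-nL^2\ge d/3$ free blocks lie in sets not yet hit. The next choice then hits a new set with probability at least $L^2/(3M)$. Comparison with a binomial variable proves (8.6).

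Put $s=\lceil n^2/160\rceil$. The probability that some family has $s$ checkers with $Y_z<L^2/200$ is at most
$$
\exp(CML^3)\,\big(2Ne^{-cL^2}\big)^s.
$$
The constants here do not depend on $C_0$, and $ML^3\le n^2L^2/C_0$. So this probability is less than one when $C_0$ and $N$ are large. Fix bijections for which no such family exists.

Now let $\zeta$ be as in the lemma. For every family, the checkers with $Y_z<L^2/200$ have mass at most $1/160$. Therefore
$$
\sum_z\zeta(z)Y_z\ge L^2/32000.\tag{8.7}
$$
Take $c_0=1/64000$, and greedily select disjoint sets of at most $n$ blocks that violate (5.1). If their total size reached $ML^2$, then at that moment they would form a family with $\sum_z\zeta(z)Y_z<2c_0L^2$, contrary to (8.7). Hence the selection stops with fewer than $ML^2\le n^2L$ blocks, and their union is the required set $\mathcal U$. ∎
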